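\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\zb}{\bar{z}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Global formal conserved quantities for isothermic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the formal conserved quantities of an isothermic surface in $S^n$ extend smoothly over the zeros of its quadratic differential. They therefore exist globally on every oriented isothermic surface in $S^3$, whatever its genus, and on every simply connected one in $S^n$. In general, existence is decided by a representation of the fundamental group in $\SO(n-2,\R[[t^{-1}]])$. We deduce that all isothermic tori in $S^n$ have a formal conserved quantity if and only if $n$ is odd, and we settle the corresponding question for every non-compact oriented surface. On a compact surface in $S^3$, the normalised series converges exactly when the surface is special isothermic.
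\end{abstract}

\maketitle

\textbf{Keywords:} isothermic surfaces, formal conserved quantities, umbilics, normal holonomy.

\medskip

\textbf{MSC:} 53A31, 53A05, 37K25.

\section*{Introduction}

An isothermic surface $\Lambda:\Sigma\to S^n$ comes with a holomorphic quadratic differential $q$ and a closed $o(n+1,1)$-valued $1$-form $\eta$, which have the same discrete set $Z$ of zeros. The connections $\nabla^t=\D+t\eta$ are flat, and this places these surfaces in the theory of integrable systems \cite{CGS,BCHP}. Burstall and Santos \cite{BS12} call the surface \emph{special} if $\nabla^t$ has a non-zero parallel section which is polynomial in $t$. Surfaces of constant mean curvature are the basic examples.

Hitchin asked whether every isothermic surface has a \emph{formal conserved quantity}, that is, a non-zero parallel section which is a formal power series in $t^{-1}$. The question is recorded by Burstall and Santos in \cite{BS14}. They construct such a series locally on $\Sigma\setminus Z$, at the cost of one quadrature for each coefficient, and on all of $\Sigma\setminus Z$ when $n=3$ \cite[Theorems 2.5 and 2.7]{BS14}. As far as we know, these results have not been improved since. The only compact surfaces for which they answer the question are tori in $S^3$, since $q$ always has zeros in higher genus.

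Here we remove the restriction to $\Sigma\setminus Z$ and determine what happens globally in all codimensions. Each step of the recursion for the coefficients involves a division by $q$, so one expects singularities of growing order along $Z$. We show that a reality condition makes every one of these divisions exact. The solutions then form a local system on the whole of $\Sigma$. Its monodromy, which we call the \emph{formal normal holonomy}, is that of a canonical formal connection on the normal bundle which can be computed without quadratures (Theorem~\ref{th:P}). We conclude in Theorem~\ref{th:global} that a formal conserved quantity exists on all of $\Sigma$ whenever
\begin{enumerate}
\item $n=3$; or
\item $\Sigma$ is simply connected; or
\item $n$ is odd and $\pi_1(\Sigma)$ is abelian.
\end{enumerate}

For tori and for non-compact surfaces, this list is complete. In each remaining case the answer to Hitchin's question is negative, and there are counterexamples with trivial normal holonomy for which the first obstruction appears at any prescribed order (Theorem~\ref{th:sharp}). Nor can ``formal'' be improved to ``convergent'': a compact surface in $S^3$ has a convergent conserved quantity only if it is special (Theorem~\ref{th:conv}).

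One point is left open. For compact surfaces of genus at least $2$ in $S^n$, $n\geq4$, the formal normal holonomy still decides existence, but we do not know whether it can be non-trivial.

\section{Preliminaries}

Throughout, $\Sigma$ is a connected oriented surface without boundary, maps are smooth, $n\geq3$ and $m=n-2$. An immersion into $S^n$ makes $\Sigma$ a Riemann surface.

\subsection{The frame of a conformal immersion}

We use the formalism of \cite{BPP} with the notation of \cite{BS14}. Thus $S^n$ is the projective light-cone of $\R^{n+1,1}$ and an immersion is a null line subbundle $\Lambda$ of $\underline{\R}^{n+1,1}=\Sigma\times\R^{n+1,1}$. The inner product is extended complex bilinearly, and $(a\wedge b)w=(a,w)b-(b,w)a$.

A holomorphic coordinate $z=u+iv$ determines a future-pointing lift $\psi$ of $\Lambda$ with $(\psi_z,\psi_{\zb})=\half$. The central sphere congruence $V$ is the real bundle whose complexification is spanned by $\psi,\psi_z,\psi_{\zb},\psi_{z\zb}$. Let $\hat\psi$ be the null section of $V$ with $(\hat\psi,\psi)=-1$ and $(\hat\psi,\D\psi)=0$, and let $D$ be the connection induced on the positive definite rank $m$ bundle $V^\perp$. The Schwarzian derivative $c$ and the Hopf differential $\kappa\in\Gamma(V^\perp\otimes\C)$ appear in the frame equations
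\begin{equation}\label{eq:frame}
\begin{split}
\psi_{zz}&=-\tfrac c2\psi+\kappa,\qquad
\psi_{z\zb}=-(\kappa,\bar\kappa)\psi+\half\hat\psi,\\
\hat\psi_z&=-2(\kappa,\bar\kappa)\psi_z-c\psi_{\zb}+2D_{\zb}\kappa,\\
\xi_z&=2(\xi,D_{\zb}\kappa)\psi-2(\xi,\kappa)\psi_{\zb}+D_z\xi,
\qquad\xi\in\Gamma(V^\perp\otimes\C).
\end{split}
\end{equation}
As a vector bundle, $V\cong T\Sigma\oplus\underline{\R}^2$. The Stiefel--Whitney classes of an oriented surface vanish, so
\begin{equation}\label{eq:sw}
w_1(V^\perp)=0,\qquad w_2(V^\perp)=0.
\end{equation}

\subsection{Isothermic surfaces}

\begin{definition}
An \emph{isothermic surface} is an immersion $\Lambda$ together with a closed $1$-form $\eta\not\equiv0$ with values in $\Lambda\wedge\Lambda^\perp$. It is \emph{special} if $\nabla^t=\D+t\eta$ annihilates a non-zero element of $\Gamma(\underline{\R}^{n+1,1})[t]$.
\end{definition}

Such forms $\eta$ correspond to the non-zero holomorphic quadratic differentials $q=Q\,\D z^2$ for which $\bar Q\kappa$ is real, by
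\[
\eta=\eta^+\D z+\eta^-\D\zb,\qquad
\eta^+=-Q\,\psi\wedge\psi_{\zb},\quad\eta^-=-\bar Q\,\psi\wedge\psi_z.
\]
Moreover, $\nabla^t$ and $D$ are flat metric connections; see \cite[\S1.3]{BS14} and \cite{BCHP}. We do not normalise $Q$ to be $1$, as this is impossible near $Z$.

Let $s=\alpha\psi+\beta\psi_z+\tilde\beta\psi_{\zb}+\gamma\hat\psi+\xi$ be a possibly complex section, with $\xi\perp V$. Then
\begin{equation}\label{eq:eta}
\eta^+s=Q(\half\beta\psi+\gamma\psi_{\zb}),\qquad
\eta^-s=\bar Q(\half\tilde\beta\psi+\gamma\psi_z),
\end{equation}
while \eqref{eq:frame} gives, modulo $\psi$,
\begin{equation}\label{eq:ds}
\begin{split}
s_z\equiv{}&\bigl(\alpha+\beta_z-2(\kappa,\bar\kappa)\gamma\bigr)\psi_z
+\bigl(\tilde\beta_z-c\gamma-2(\xi,\kappa)\bigr)\psi_{\zb}\\
&+(\half\tilde\beta+\gamma_z)\hat\psi+D_z\xi+\beta\kappa+2\gamma D_{\zb}\kappa.
\end{split}
\end{equation}
For a function $\gamma$, we set
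\begin{equation}\label{eq:J}
J\gamma=2\bigl(\gamma_{z\zb}+(\kappa,\bar\kappa)\gamma\bigr)\psi
-2\gamma_{\zb}\psi_z-2\gamma_z\psi_{\zb}+\gamma\hat\psi,
\end{equation}
which is real when $\gamma$ is. For $s=J\gamma+\xi$, the formulae become
\begin{align}
\eta^+s&=Q(\gamma\psi_{\zb}-\gamma_{\zb}\psi),\label{eq:etaJ}\\
s_z&\equiv-\bigl(2\gamma_{zz}+c\gamma+2(\xi,\kappa)\bigr)\psi_{\zb}
+D_z\xi-2\gamma_{\zb}\kappa+2\gamma D_{\zb}\kappa\mod\psi.\label{eq:dJ}
\end{align}

\section{Formal conserved quantities near the zeros of $\eta$}\label{sec:local}

Fix an isothermic surface $(\Lambda,\eta)$ and let $\cR=\R[[t^{-1}]]$.

\begin{definition}
For $U\subset\Sigma$ open, $\cF(U)$ is the $\cR$-module of series $p=\sum_{j\geq0}p_jt^{-j}$, with $p_j:U\to\R^{n+1,1}$ smooth, such that $\nabla^tp=0$. Explicitly,
\[
\eta p_0=0,\qquad \D p_j+\eta p_{j+1}=0\quad(j\geq0).
\]
A \emph{formal conserved quantity} on $U$ is an element of $\cF(U)$ with $p_0\neq0$.
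\end{definition}

Since $\nabla^t$ is metric, the inner product of two elements of $\cF(U)$ is locally constant. We start with the consequences of reality.

\begin{lemma}\label{lem:real}
Let $s$ be a real section with $s_z=a\psi+b\psi_{\zb}+\nu$, where $\nu\perp V$. Then:
\begin{enumerate}
\item the $1$-form $\eta s$ is closed if and only if $\bar Qb$ is real;
\item $b\bar\kappa+D_{\zb}\nu$ is real;
\item if $\nu=0$, then $a=-b_{\zb}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\D(\eta s)=-\eta\wedge\D s$ and, by \eqref{eq:eta},
\[
\eta^+s_{\zb}-\eta^-s_z=\half(Q\bar b-\bar Qb)\psi.
\]
This proves (1). The section $s_{z\zb}$ is real and its $V^\perp$-component is $b\bar\kappa+D_{\zb}\nu$, whence (2). If $\nu=0$, the coefficients of $\psi_z$ and $\psi_{\zb}$ in $s_{z\zb}$ are $0$ and $a+b_{\zb}$. These are conjugate, which gives (3).
\end{proof}

For $Q=1$, the next statement is contained in \cite[Propositions 2.2 and 2.3]{BS14}.

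\begin{proposition}\label{prop:eq}
On a coordinate domain $U$, a series $p$ lies in $\cF(U)$ if and only if $p=J\gamma+\xi$ for real power series $\gamma$ and $\xi\perp V$ in $t^{-1}$ with
\begin{subequations}\label{eq:sys}
\begin{align}
tQ\gamma&=2\gamma_{zz}+c\gamma+2(\xi,\kappa),\label{eq:sysa}\\
D_z\xi&=2\gamma_{\zb}\kappa-2\gamma D_{\zb}\kappa.\label{eq:sysb}
\end{align}
\end{subequations}
In this case, $p_0$ is a $D$-parallel section of $V^\perp$.
\end{proposition}

\begin{proof}
By \eqref{eq:eta} and \eqref{eq:ds}, the $\hat\psi$- and $\psi_z$-components of $p_z+t\eta^+p$ vanish exactly when $p$ has the form $J\gamma+\xi$. By \eqref{eq:etaJ} and \eqref{eq:dJ}, the $\psi_{\zb}$- and $V^\perp$-components then vanish exactly when \eqref{eq:sys} holds. If it does, then $p_z=a\psi-tQ\gamma\psi_{\zb}$ with $a=tQ\gamma_{\zb}$ by Lemma~\ref{lem:real}(3), so the $\psi$-component vanishes too. Finally, \eqref{eq:sysa} gives $\gamma_0=0$, so that $p_0=\xi_0$, and \eqref{eq:sysb} gives $D\xi_0=0$.
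\end{proof}

To find $\gamma_{j+1}$ from \eqref{eq:sysa}, we must divide by $Q$. The following elementary lemma allows this.

\begin{lemma}\label{lem:div}
Let $Q\not\equiv0$ be holomorphic on a domain in $\C$ and let $b$ be a smooth function with $\bar Qb$ real. Then $b/Q$ extends to a smooth real function on the domain.
\end{lemma}

\begin{proof}
Where $Q\neq0$, the quotient $b/Q=\bar Qb/|Q|^2$ is smooth and real. Near a zero, which we place at $0$, write $Q=z^df$ with $f(0)\neq0$. Replacing $b$ by $b/f$, we may assume that $Q=z^d$, so that $\zb^db=z^d\bar b$. Comparing Taylor series at $0$, we see that every monomial $z^i\zb^j$ in the Taylor series of $b$ has $i\geq d$.

Thus, for each $\ell\geq d$, we have $b=z^dT+E$, where $T$ is a polynomial in $z,\zb$ and $E$ is smooth with vanishing $\ell$-jet at $0$. For $j\leq\ell$, the derivatives of $E/z^d$ of order $j$ are $O(|z|^{\ell+1-d-j})$. Hence $E/z^d$, extended by zero, is of class $C^{\ell-d}$. As $\ell$ is arbitrary, the lemma follows.
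\end{proof}

In particular, $\kappa=Qk$ for a smooth real section $k$ of $V^\perp$. This factorisation is sometimes taken as the definition of an isothermic surface, as in \cite{HMN}. What matters for us is that the hypothesis of the lemma reappears at every step of the recursion.

\begin{theorem}\label{th:local}
Let $U$ be a coordinate disc, which may contain zeros of $\eta$. Every $D$-parallel section $p_0$ of $V^\perp$ over $U$ is the leading term of an element of $\cF(U)$.
\end{theorem}

\begin{proof}
We construct real sections $p_j$ on $U$ such that $\D p_j+\eta p_{j+1}=0$ and
\begin{equation}\label{eq:hyp}
(p_j)_z\in\langle\psi,\psi_{\zb}\rangle,\qquad\D(\eta p_j)=0.
\end{equation}
For $j=0$, \eqref{eq:hyp} holds by \eqref{eq:frame} and because $\eta p_0=0$.

Suppose that $p_j$ satisfies \eqref{eq:hyp} and write $(p_j)_z=a\psi+b\psi_{\zb}$. By Lemma~\ref{lem:real}(1), $\bar Qb$ is real, so Lemma~\ref{lem:div} provides a smooth real function $\gamma$ on $U$ with $b=-Q\gamma$. Lemma~\ref{lem:real}(3) gives $a=Q\gamma_{\zb}$. By \eqref{eq:etaJ}, we therefore have
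\begin{equation}\label{eq:step}
\D p_j+\eta(J\gamma+\xi)=0
\end{equation}
for every real section $\xi$ of $V^\perp$. In particular, $\eta(J\gamma+\xi)$ is closed.

It remains to choose $\xi$. By \eqref{eq:dJ}, we may write $(J\gamma)_z=\hat a\psi+\hat b\psi_{\zb}+\nu$ with $\nu\perp V$. Since $\eta J\gamma$ is closed, $\bar Q\hat b$ is real, and hence so is $\hat b\bar\kappa=\bar Q\hat bk$. Now Lemma~\ref{lem:real}(2) shows that $D_{\zb}\nu$ is real, which says that $\nu\,\D z+\bar\nu\,\D\zb$ is $\D^D$-closed. As $D$ is flat and $U$ is a disc, there is a real $\xi$ with $D_z\xi=-\nu$. Then $p_{j+1}=J\gamma+\xi$ satisfies \eqref{eq:hyp}, by \eqref{eq:dJ} and \eqref{eq:step}, and the induction is complete.
\end{proof}

\begin{corollary}\label{cor:basis}
For any coordinate disc $U$, the module $\cF(U)$ has an orthonormal basis $p^1,\dots,p^m$. This restricts to a basis of $\cF(U')$ for every non-empty connected open $U'\subset U$. In particular, every formal conserved quantity on $\Sigma\setminus Z$ extends smoothly to $\Sigma$.
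\end{corollary}

\begin{proof}
Choose $p^1,\dots,p^m\in\cF(U)$ whose leading terms form a parallel orthonormal frame of $V^\perp$. They are independent over $\cR$. If $p\in\cF(U')$, then $p_0=\sum c_ip^i_0$ for constants $c_i$, so that $t(p-\sum c_ip^i)\in\cF(U')$. Iterating, we express $p$ as an $\cR$-linear combination of the $p^i$. The Gram matrix $G$ of the $p^i$ has entries in $\cR$ and is congruent to $1$ modulo $t^{-1}$, so we may orthonormalise by $G^{-1/2}$. For the last assertion, take $U'$ to be a punctured disc.
\end{proof}

\section{The formal normal holonomy}\label{sec:global}

By Corollary~\ref{cor:basis}, $\cF$ is a locally constant sheaf on $\Sigma$ whose stalks are isometric to $\cR^m$. The map $p\mapsto p_0$ identifies $\cF/t^{-1}\cF$ with the sheaf of $D$-parallel sections of $V^\perp$. The monodromy of $\cF$ is orthogonal and so has determinant $\pm1$. Reducing modulo $t^{-1}$ and using \eqref{eq:sw}, we see that the sign is positive.

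\begin{definition}
The \emph{formal normal holonomy} of $(\Lambda,\eta)$ is the monodromy representation $h:\pi_1(\Sigma)\to\SO(m,\cR)$ of $\cF$, defined up to conjugation.
\end{definition}

We first explain how to compute $\cF$ and $h$. The construction is in the spirit of the formal diagonalisation of Lax operators \cite{DS} and of the formal Killing fields of \cite{BFPP}. Let $\iota$ be the inclusion of $V^\perp$ in $\underline{\R}^{n+1,1}$.

\begin{theorem}\label{th:P}
There are unique series $P=\iota+\sum_{j\geq1}P_jt^{-j}$ and $A=\sum_{j\geq1}A_jt^{-j}$, with $P_j\in\Gamma\,\mathrm{Hom}(V^\perp,V)$ and $A_j\in\Omega^1(\mathrm{End}\,V^\perp)$ smooth on all of $\Sigma$, such that $D^t=D+A$ satisfies
\[
\nabla^t\circ P=P\circ D^t.
\]
The connection $D^t$ is flat and $\cF(U)=\{P\xi:D^t\xi=0\text{ on }U\}$ for every open $U$. Moreover, $P_j$ and $A_j$ are obtained recursively by differentiation and algebraic operations alone.
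\end{theorem}

\begin{proof}
On a coordinate disc, regard a basis of $\cF$ as a series $F$ of bundle maps $\underline{\R}^m\to\underline{\R}^{n+1,1}$, so that $\nabla^t\circ F=F\circ\D$. The $V^\perp$-component $\Xi$ of $F$ is invertible, since its leading term is a $D$-parallel frame. Set
\[
P=F\Xi^{-1},\qquad D^t=\Xi\circ\D\circ\Xi^{-1}.
\]
These have the required form and satisfy $\nabla^t\circ P=P\circ D^t$. Clearly $D^t$ is flat and $P$ carries its parallel sections onto $\cF$. They do not change when $F$ is multiplied on the right by an element of $\mathrm{GL}(m,\cR)$, so they are globally defined.

For any other such pair, $D^t$ is flat because $\nabla^t$ is flat and $P$ is injective. Thus $D^t$ has a parallel frame $\Xi$ on the disc, and the pair arises as above from the basis $F=P\Xi$. This proves uniqueness.

For the recursion, consider $\mu=-(\psi,P\,\cdot\,)=\sum_{j\geq1}\mu_jt^{-j}$, a series of sections of $(V^\perp)^*$, on which $D^t\mu=D\mu-\mu\circ A$. If $D^t\xi=0$, then $P\xi=J\gamma+\xi$ with $\gamma=\mu(\xi)$, and $\D\gamma=(D^t\mu)(\xi)$. So $P-\iota$ is given by \eqref{eq:J}, with $\mu$ in place of $\gamma$ and all derivatives taken with $D^t$, while \eqref{eq:sys} reads
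\begin{align*}
tQ\mu&=2D^t_zD^t_z\mu+c\mu+2(\kappa,\cdot\,),\\
A(\partial_z)&=2\mu\otimes D_{\zb}\kappa-2D^t_{\zb}\mu\otimes\kappa.
\end{align*}
The coefficients of $t^{-j}$ in these equations express $Q\mu_{j+1}$ and $A_j$ in terms of $\mu_1,\dots,\mu_j$ and $A_1,\dots,A_{j-1}$.
\end{proof}

For example, with $\kappa=Qk$, we find $\mu_1=2(k,\cdot\,)$ and $A_1(\partial_z)=4Q\,k\wedge D_{\zb}k$.

We can now prove the main existence result.

\begin{theorem}\label{th:global}
Let $(\Lambda,\eta)$, $\Lambda:\Sigma\to S^n$, be isothermic and let $r\in\cR$ have positive constant term. There is a formal conserved quantity $p$ on all of $\Sigma$ with $(p,p)=r$ if and only if the formal normal holonomy fixes a non-zero vector of $\cR^m$. This is so in each of the following cases:
\begin{enumerate}
\item $n=3$, and then $p$ is unique up to sign;
\item $\Sigma$ is simply connected;
\item $n$ is odd and $\pi_1(\Sigma)$ is abelian.
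\end{enumerate}
\end{theorem}

\begin{proof}
The module of fixed vectors is $\cF(\Sigma)$. A non-zero element becomes a formal conserved quantity $p$ after multiplication by a power of $t$. Then $(p,p)$ has constant term $(p_0,p_0)>0$, and we multiply $p$ by $\sqrt{r/(p,p)}\in\cR$. This proves the criterion. In cases (1) and (2), $h$ is trivial. In case (1), $\cF(\Sigma)\cong\cR$, which gives uniqueness.

In case (3), $m$ is odd and we may assume that either $\pi_1(\Sigma)=\Z$ or $\Sigma$ is a torus. Let $a,b\in\SO(m,\cR)$ be the commuting images of generators, with $b=1$ in the first case. Let $a_0,b_0$ be their constant terms and let $E_0\subset\R^m$ be the subspace fixed by both $a_0$ and $b_0$.

We claim that $\dim E_0$ is odd. If $b=1$, this holds because $a_0\in\SO(m)$. On a torus, $(V^\perp,D)$ is a sum of irreducible flat oriented plane bundles, which are topologically trivial, and of flat line bundles. Let $x,y$ be a basis of $H^1(\Sigma,\Z/2)$ and let $m_0,m_1,m_2,m_3$ count the line bundles with $w_1=0,x,y,x+y$, respectively. Then $m_0=\dim E_0$ and \eqref{eq:sw} reads
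\[
(m_1+m_3)x+(m_2+m_3)y=0,\qquad(m_1m_2+m_1m_3+m_2m_3)xy=0.
\]
By the first equation, $m_1,m_2,m_3$ have the same parity, and by the second they are even. So $m_0\equiv m$ modulo $2$, as claimed.

Next we lift $E_0$. The matrix
\[
T=4-a-a^{-1}-b-b^{-1}=(1-a)^{\mathsf T}(1-a)+(1-b)^{\mathsf T}(1-b)
\]
commutes with $a$ and $b$, and its constant term $T_0$ is symmetric with kernel $E_0$. By Hensel's lemma, the characteristic polynomial of $T$ is a product $\chi_1\chi_2$ of comaximal monic polynomials over $\cR$, where $\chi_1(\lambda)\equiv\lambda^{\dim E_0}$ modulo $t^{-1}$ and $\chi_2(0)$ is a unit. Hence $\cR^m=\ker\chi_1(T)\oplus\ker\chi_2(T)$, and the summands reduce to $E_0$ and $E_0^\perp$ modulo $t^{-1}$.

Thus $E=\ker\chi_1(T)$ is an invariant free module of odd rank on which $a$ and $b$ are congruent to $1$. On $E$, the series $X=\log a$ and $Y=\log b$ converge $t^{-1}$-adically to commuting skew endomorphisms. A non-zero vector of $\cR^m$ is never null, so the inner product is non-degenerate on every subspace of $\R((t^{-1}))^m$. A skew endomorphism of such a subspace therefore has even rank. It follows that $\ker X$ has odd rank and, since $Y$ preserves $\ker X$, so does $\ker X\cap\ker Y$. This last module is thus non-zero, and it is fixed by $a$ and $b$.
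\end{proof}

\begin{corollary}
Every compact oriented isothermic surface in $S^3$, and every isothermic torus in an odd-dimensional sphere, has a globally defined formal conserved quantity.
\end{corollary}

\section{Convergence and special isothermic surfaces in $S^3$}

In this section, $\Sigma$ is compact and $n=3$. Let $N$ be a unit section of $V^\perp$ and write $\kappa=QkN$, so that $k$ now denotes a real function. We consider $\nabla^t$ on $\Sigma\times\C^5$ for complex values of $t$.

\begin{lemma}\label{lem:one}
If $|\im t|$ is sufficiently large, the space of $\nabla^t$-parallel sections on $\Sigma$ has dimension at most one.
\end{lemma}

\begin{proof}
Fix a conformal metric with area form $\D A$ and $L^2$-norm $\|\cdot\|$. Below, $C$ denotes various constants independent of $t$. Let $s$ be $\nabla^t$-parallel, so that $\bar s$ is $\nabla^{\bar t}$-parallel. Applying \eqref{eq:eta}--\eqref{eq:dJ} to both, we find that $s=J\gamma+\delta N$ for complex functions $\gamma,\delta$ with
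\begin{gather}
tQ\gamma=2\gamma_{zz}+c\gamma+2Qk\delta,\qquad
\bar tQ\bar\gamma=2\bar\gamma_{zz}+c\bar\gamma+2Qk\bar\delta,\label{eq:c1}\\
\delta_z=2(Q\gamma k)_{\zb}-4Q\gamma k_{\zb}.\label{eq:c2}
\end{gather}
The function $\delta$ and the densities $|Q\gamma|^2\D u\,\D v$ and $|Qk|^2\D u\,\D v$ are independent of the coordinate. Define $I\geq0$ by $I^2=\int_\Sigma|Q\gamma|^2\D u\,\D v$. It suffices to show that $\int_\Sigma\delta\,\D A=0$ forces $s=0$.

From \eqref{eq:c1},
\[
(t-\bar t)|Q\gamma|^2=2\bigl(\bar Q(\bar\gamma\gamma_z-\gamma\bar\gamma_z)\bigr)_z
+2|Q|^2k(\delta\bar\gamma-\bar\delta\gamma).
\]
Here $\bar Q(\bar\gamma\gamma_z-\gamma\bar\gamma_z)\D\zb=(\eta^-s,\bar s)\D\zb$ is a global $1$-form. So Stokes' theorem and the Cauchy--Schwarz inequality give
\[
|\im t|\,I^2\leq CI\|\delta\|.
\]

If $\delta$ has mean zero, there is a function $f$ with $f_{z\zb}\,\D u\,\D v=\bar\delta\,\D A$ and $\|f\|_{H^2}\leq C\|\delta\|$. Then $\|\delta\|^2=-\int_\Sigma\delta_zf_{\zb}\,\D u\,\D v$. Insert a fixed partition of unity subordinate to coordinate discs, substitute \eqref{eq:c2} and integrate the first term by parts. The result is $\|\delta\|^2\leq CI\|f\|_{H^2}$, so that $\|\delta\|\leq CI$. Hence $|\im t|\,I^2\leq CI^2$. For large $|\im t|$, this gives $I=0$, and then $\gamma=\delta=0$.
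\end{proof}

Say that a formal conserved quantity \emph{converges} if it does so uniformly on $\Sigma$ for all sufficiently large $|t|$.

\begin{theorem}\label{th:conv}
For a compact isothermic surface in $S^3$, the following are equivalent:
\begin{enumerate}
\item the surface is special;
\item the formal conserved quantities $\pm p$ with $(p,p)=1$ converge;
\item some formal conserved quantity converges.
\end{enumerate}
\end{theorem}

\begin{proof}
A polynomial conserved quantity of degree $d$, multiplied by $t^{-d}$, is a formal conserved quantity $p$ with finitely many terms. Then $p/\sqrt{(p,p)}$ converges. So (1) implies (2), and (2) clearly implies (3).

Suppose that $p$ converges. Since $\D p_j=-\eta p_{j+1}$, it converges in $C^1$, so $p(t)$ is a non-zero $\nabla^t$-parallel section for large $|t|$. Let $\rho_t$ be the monodromy of $\nabla^t$ at a point $x_0$, and let $M(t)$ be the matrix obtained by stacking the $\rho_t(a)-1$, as $a$ runs over a finite set of generators of $\pi_1(\Sigma,x_0)$. This matrix has five columns and is entire in $t$. Its rank is at most $4$ for large $|t|$, hence for all $t$, and equals $4$ for large $|\im t|$ by Lemma~\ref{lem:one}. The signed maximal minors of four suitable rows therefore form an entire vector $w(t)\not\equiv0$ with $M(t)w(t)=0$. Let $s(t)$ be the $\nabla^t$-parallel section on $\Sigma$ with value $w(t)$ at $x_0$. It is an entire function of $t$ with values in $C^0(\Sigma,\C^5)$.

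Choose a continuous linear functional $\lambda$ on this space with $\lambda(p_0)\neq0$. By Lemma~\ref{lem:one} and analytic continuation,
\[
\lambda(p(t))\,s(t)=\lambda(s(t))\,p(t)
\]
for all large $|t|$. In particular, $\lambda(s)\not\equiv0$. So $s/\lambda(s)$ is meromorphic on $\C$ and, being equal to $p/\lambda(p)$ near $\infty$, is holomorphic there. It is therefore rational. Clearing denominators gives a non-zero polynomial in $t$ annihilated by $\nabla^t$. Taking real or imaginary parts of its coefficients, we obtain (1).
\end{proof}

We shall see at the end of the paper that divergence does occur.

\section{Surfaces of revolution and cylinders}

We now show that Theorem~\ref{th:global} is sharp, by prescribing the formal normal holonomy along a profile curve.

\subsection{Reduction to the profile curve}

Let $M$ be either $\R^{n-1}$ or the hyperbolic space $H^{n-1}\subset\R^{n-1,1}$, and let $K\in\{0,-1\}$ be its curvature. A unit speed curve $\phi(u)$ in $M$ generates a cylinder or a surface of revolution in $S^n$, with respective lifts
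\[
\psi=v_0+(\phi,v)+\half(|\phi|^2+v^2)v_\infty,\qquad
\psi=(\phi,\cos v,\sin v).
\]
In the first formula, $(\phi,v)\in\R^{n-1}\times\R=\langle v_0,v_\infty\rangle^\perp$, where $v_0,v_\infty$ are null vectors with inner product $-1$.

Let $\bk$ be the curvature vector of $\phi$ in $M$. For $e$ normal to $\phi$ in $M$, put $e^\flat=e+(e,\phi)v_\infty$ in the first case and $e^\flat=e$ in the second. In both cases, $|\D\psi|^2=|\D z|^2$ and $4\psi_{zz}=\bk^\flat-K\psi$. The map $e\mapsto e^\flat+\half(e,\bk)\psi$ identifies the normal bundle of $\phi$, with its metric and connection, with $V^\perp$. Under this identification,
\[
\kappa=\tfrac14\bk,\qquad c=\tfrac14|\bk|^2+\half K,
\]
just as for $n=3$ in \cite[\S4]{BS14}. In particular, the surface is isothermic with $q=\D z^2$.

Use a parallel orthonormal normal frame $e_1,\dots,e_m$ to view $\bk$ and $\xi$ as $\R^m$-valued, and set
\[
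\zeta=\xi+\half\gamma\bk,\qquad\tau=2t-K,
\]
so that $\cR=\R[[\tau^{-1}]]$. For series independent of $v$, the system \eqref{eq:sys} becomes
\begin{equation}\label{eq:ode}
\tau\gamma=\gamma''+(\zeta,\bk),\qquad\zeta'=\gamma'\bk.
\end{equation}
From now on, we expand $\gamma$ and $\zeta$ in powers of $\tau^{-1}$. Then \eqref{eq:ode} reads
\begin{equation}\label{eq:rec}
\gamma_0=0,\qquad\zeta_j'=\gamma_j'\bk,\qquad\gamma_{j+1}=\gamma_j''+(\zeta_j,\bk).
\end{equation}
There is a unique solution for each value of $\zeta$ in $\cR^m$ at a given point. By the proof of Corollary~\ref{cor:basis}, these solutions account for all local sections of $\cF$. On an interval where $\bk=0$, we have $\gamma=0$ and $p=\zeta$ is constant.

\subsection{Prescribing the holonomy along a curve}

Let $\bk:\R\to\R^m$ have compact support. The values $\zeta_-$ and $\zeta_+$ of a solution to the left and right of the support are related by $\zeta_+=H_\bk\zeta_-$. Since $(p,p)$ and $\zeta_0$ are constant, $H_\bk$ lies in
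\[
\SO_1=\{g\in\SO(m,\cR):g\equiv1\bmod\tau^{-1}\}.
\]
For curves in $3$-dimensional space forms, an expansion of this kind generates the Hamiltonians of the vortex filament hierarchy \cite{CKPP}. We need only the following rules, which are immediate from \eqref{eq:ode}.
\begin{enumerate}
\item[(a)] If $\bk$ is the concatenation of $\bk_1$ and $\bk_2$, that is, a sum of translates with the support of the first to the left of that of the second, then $H_\bk=H_{\bk_2}H_{\bk_1}$.
\item[(b)] Reversing $\bk$ to $\bk(-u)$ replaces $H_\bk$ by its inverse.
\item[(c)] If $S_s\bk(u)=s\bk(su)$ with $s>0$, then $H_{S_s\bk}(\tau)=H_\bk(\tau/s^2)$. Indeed, $s^{-1}\gamma(su,\tau/s^2)$ and $\zeta(su,\tau/s^2)$ solve the rescaled system.
\item[(d)] If $\bk$ takes values in a subspace $W$, then $H_\bk$ fixes $W^\perp$ pointwise. In particular, $H_\bk=1$ when $W$ is a line.
\end{enumerate}

\begin{lemma}\label{lem:bump}
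Let $\ell\geq1$, $X\in o(m)$ and $\delta>0$. There is a function $\bk$, supported in an interval of length less than $\delta$, whose derivatives of orders $0\leq i\leq\ell-2$ are bounded by $\delta$, and for which
\[
H_\bk\equiv1+\tau^{-\ell}X\mod\tau^{-\ell-1}.
\]
\end{lemma}

\begin{proof}
By (a), it suffices to treat $X=x\,e_1\wedge e_2$ with $x\neq0$. For $\bk$ with values in $\langle e_1,e_2\rangle$, rule (d) allows us to write
\[
H_\bk=\exp\Bigl(\sum_{j\geq1}\theta_j(\bk)\tau^{-j}\,e_1\wedge e_2\Bigr).
\]
Each $\theta_j$ is additive under concatenation, changes sign under reversal and is multiplied by $s^{2j}$ under $S_s$.

Take a compactly supported function $f\not\equiv0$ and put $\bb_0=fe_1+f'e_2$. For $\bk=\epsilon\bb_0$ and $\zeta_-=e_1$, induction in \eqref{eq:rec} gives $\gamma_j=\epsilon f^{(2j-2)}+O(\epsilon^3)$ and $\zeta_j=O(\epsilon^2)$ for $j\geq1$. Integrating $(\zeta_j',e_2)=\epsilon\gamma_j'f'$, we obtain
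\[
\theta_j(\epsilon\bb_0)=(-1)^{j-1}\epsilon^2\int(f^{(j)})^2\,\D u+O(\epsilon^4).
\]
For $i\geq1$, let $\bb_i$ be a concatenation of $S_2\bb_{i-1}$ with $4^i$ reversed copies of $\bb_{i-1}$. Then
\[
\theta_j(\epsilon\bb_i)=(4^j-4^i)\,\theta_j(\epsilon\bb_{i-1}).
\]
Thus $\bb=\bb_{\ell-1}$ has $\theta_j(\epsilon\bb)=0$ for $j<\ell$, and $\theta_\ell(\epsilon\bb)=C\epsilon^2+O(\epsilon^4)$ with $C\neq0$. Reversing $\bb$ if necessary, we may assume that $Cx>0$.

For small $\epsilon>0$, define $s>0$ by $s^{2\ell}\theta_\ell(\epsilon\bb)=x$. Then $\bk=S_s(\epsilon\bb)$ satisfies the required congruence. As $\epsilon\to0$, we have $s\to\infty$ and $\epsilon=O(s^{-\ell})$. The support of $\bk$ lies in an interval of length $O(1/s)$, and its $i$-th derivative is $O(s^{i+1-\ell})$. So any sufficiently small $\epsilon$ will do.
\end{proof}

We now sum these functions, as in the proof of Borel's theorem on Taylor series, and then close up the curve.

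\begin{proposition}\label{prop:curve}
For each $g\in\SO(m,\cR)$, there is a closed immersed curve in $M$, geodesic near its base point, such that continuation of the solutions of \eqref{eq:ode} once around the curve acts by $g$. The base point, and the tangent and normal frame there, may be prescribed.
\end{proposition}

\begin{proof}
Write $g=g_0g_1$ with $g_0\in\SO(m)$ and $g_1\in\SO_1$. We choose $\bk_1,\bk_2,\dots$ in turn so that
\[
H_{\bk_\ell}\cdots H_{\bk_1}\equiv g_1\mod\tau^{-\ell-1}.
\]
At the $\ell$-th step, $g_1(H_{\bk_{\ell-1}}\cdots H_{\bk_1})^{-1}=1+\tau^{-\ell}X+\cdots$ with $X$ skew. So Lemma~\ref{lem:bump} supplies $\bk_\ell$, supported in $(1-2^{1-\ell},1-2^{-\ell})$ and with derivatives up to order $\ell-2$ bounded by $2^{-\ell}$. The sum $\bk=\sum\bk_\ell$ converges in $C^\infty$. By \eqref{eq:rec}, each coefficient of $H_\bk$ is $C^\infty$-continuous on the functions supported in $[0,1]$. Hence $H_\bk=g_1$.

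Identify the frames $(\phi;\phi',e_1,\dots,e_m)$ of $M$ having the prescribed orientation with the identity component $G$ of its isometry group. Appending an arc with a given curvature function multiplies the frame on the right by an element of $G$. Consider arcs of curvature $fe_i$, where the scalar function $f$ vanishes near the ends. Such an arc stays in a totally geodesic plane. Any two unit tangent vectors of a Euclidean or hyperbolic plane are joined by an immersed arc which is geodesic near its ends. So these arcs realise every element of the group $G_i\subset G$ of motions of the plane tangent to $\phi'$ and $e_i$. The Lie algebras of $G_1,\dots,G_m$ generate that of $G$, so every element of $G$ is a finite product of elements of the $G_i$.

Starting from the prescribed frame, follow the arc of curvature $\bk|_{[-1,2]}$. Then append finitely many planar arcs so as to return to the initial point and tangent with normal frame $g_0e_1,\dots,g_0e_m$. By (d), the planar arcs do not alter the components of $\zeta$ in the parallel frame. Continuation around the resulting smooth closed curve is therefore $g_0H_\bk=g$.
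\end{proof}

\subsection{Surfaces with no formal conserved quantity}

Let $\Sigma$ be non-compact, and let $\sigma_1,\dots,\sigma_r$ be disjoint, properly embedded, co-oriented lines in $\Sigma$ whose union has connected complement. Recording the successive crossings of a loop defines a surjection from $\pi_1(\Sigma)$ onto the free group $F_r$.

Such lines exist whenever the free group $\pi_1(\Sigma)$ has rank at least $r$. Indeed, a non-compact oriented surface other than the plane has positive genus or at least two ends, so it contains a non-separating proper line. Cutting along that line splits off a free factor $\Z$ of the fundamental group, and we repeat. If the rank is exactly $r$, the surjection is an isomorphism.

\begin{proposition}\label{prop:real}
\leavevmode
\begin{enumerate}
\item For each $g\in\SO(m,\cR)$, there is a torus of revolution in $S^n$ whose formal normal holonomy sends the two generators to $g$ and $1$.
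\item For non-compact $\Sigma$ and lines as above, every homomorphism $\pi_1(\Sigma)\to\SO(m,\cR)$ which factors through $F_r$ is the formal normal holonomy of an isothermic immersion of $\Sigma$ in $S^n$. In particular, if $\pi_1(\Sigma)$ is finitely generated, every homomorphism occurs.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply Proposition~\ref{prop:curve} with $M=H^{n-1}$. The holonomy around the circles of revolution is trivial, because the solutions are independent of $v$.

For (2), let $g_1,\dots,g_r$ be the images of the generators of $F_r$. Every non-compact Riemann surface immerses holomorphically in $\C$ \cite{GN}, so there is an orientation-preserving immersion $f:\Sigma\to\R^2$. Choose disjoint closed tubular neighbourhoods $[-3,3]\times\R$ of the lines, with oriented coordinates $(x,y)$ and $x$ increasing in the direction of the co-orientation. Any two orientation-preserving embeddings of a closed disc in a connected surface are ambiently isotopic. So, after a compactly supported change of coordinates in the interior of each neighbourhood, we have
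\[
f(x,y)=f(0,0)+\epsilon(x,y)\quad\text{on }[-2,2]^2
\]
for some $\epsilon>0$. Delete the closed set $\{|x|\leq1,\ |y|\geq1\}$ from each neighbourhood. This changes neither the diffeomorphism type of $\Sigma$ nor the map to $F_r$, and each band $B_i=\{|x|\leq1,\ |y|<1\}$ is closed in what remains.

Regard $\R^2$ as $L\times\R\subset\R^{n-1}\times\R$ for a line $L$. Then $f|_{B_i}$ is a piece of the cylinder over a segment of $L$. At the midpoint of this segment, insert the closed curve in $\R^{n-1}$ which Proposition~\ref{prop:curve} provides for $g_i$. Redefine $f|_{B_i}$ to be the cylinder over the resulting arc, parametrised so as to agree with $f$ near $x=\pm1$.

We obtain an immersion into $\R^n\subset S^n$. The differentials $\D z^2$ of the cylinders and of the plane agree near $x=\pm1$, so the immersion is isothermic. Outside the bands, the local sections of $\cF$ are constant in the standard normal frame of the plane, and crossing $B_i$ acts on them by $g_i$.
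\end{proof}

\begin{theorem}\label{th:sharp}
Let $n\geq3$ and let $\Sigma$ be a connected oriented surface which is either non-compact or a torus. All isothermic immersions of $\Sigma$ in $S^n$ have a formal conserved quantity if and only if $n=3$, or $\Sigma$ is simply connected, or $n$ is odd and $\pi_1(\Sigma)$ is abelian.

In every other case, and for every $\ell\geq1$, there is an isothermic immersion with no formal conserved quantity whose formal normal holonomy is trivial modulo $t^{-\ell}$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{th:global}. For the rest, note that $\exp(t^{-\ell}X)$, with $X\in o(m)$, fixes exactly $\ker X\otimes\cR$.

Suppose that $n$ is even and $\pi_1(\Sigma)\neq1$. Choose $X$ invertible and apply Proposition~\ref{prop:real}(1), or (2) with $r=1$, to $\exp(t^{-\ell}X)$.

Otherwise, $n\geq5$ is odd and $\pi_1(\Sigma)$ is free of rank at least $2$. Choose $X,Y\in o(m)$ whose kernels are distinct lines, and apply Proposition~\ref{prop:real}(2) with $r=2$ to $\exp(t^{-\ell}X)$ and $\exp(t^{-\ell}Y)$.

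In both cases, the formal normal holonomy fixes no non-zero vector.
\end{proof}

In these examples, $V^\perp$ has a global parallel frame and the first $\ell$ coefficients of every local solution continue to single-valued sections on $\Sigma$. So no fixed finite number of steps of the recursion suffices to decide Hitchin's question.

Finally, here is the divergent example promised above. Take $n=3$ and a torus of revolution whose profile curve in $H^2$ contains a geodesic segment. If the torus were special, then \eqref{eq:rec} would have a solution with $\zeta_0=1$ and $\gamma_{d+1}=0$ for some $d\geq1$. Since $\gamma_1=\bk$, the functions $\gamma_1,\dots,\gamma_d$ would solve the homogeneous linear system
\[
\gamma_j''=\gamma_{j+1}-\zeta_j\gamma_1,\qquad1\leq j\leq d.
\]
They vanish on the segment and hence everywhere, so $\bk\equiv0$. But $H^2$ has no closed geodesics. By Theorem~\ref{th:conv}, no formal conserved quantity of this torus converges.

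\begin{thebibliography}{99}

\bibitem{BCHP} F.E. Burstall, E. Carberry, U. Hertrich-Jeromin and F. Pedit, \emph{Isothermic surfaces and conservation laws}, 2023 MATRIX Annals, Springer, 2025, 135--158; arXiv:2401.10618.

\bibitem{BFPP} F.E. Burstall, D. Ferus, F. Pedit and U. Pinkall, \emph{Harmonic tori in symmetric spaces and commuting Hamiltonian systems on loop algebras}, Ann. of Math. (2) \textbf{138} (1993), 173--212.

\bibitem{BPP} F.E. Burstall, F. Pedit and U. Pinkall, \emph{Schwarzian derivatives and flows of surfaces}, Contemp. Math. \textbf{308} (2002), 39--61.

\bibitem{BS12} F.E. Burstall and S.D. Santos, \emph{Special isothermic surfaces of type $d$}, J. London Math. Soc. (2) \textbf{85} (2012), 571--591; arXiv:1006.3175.

\bibitem{BS14} F.E. Burstall and S.D. Santos, \emph{Formal conserved quantities for isothermic surfaces}, Geom. Dedicata \textbf{172} (2014), 191--205; arXiv:1301.0447 (whose numbering we follow).

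\bibitem{CKPP} A. Chern, F. Kn\"oppel, F. Pedit and U. Pinkall, \emph{Commuting Hamiltonian flows of curves in real space forms}, arXiv:1809.01394.

\bibitem{CGS} J. Cie\'sli\'nski, P. Goldstein and A. Sym, \emph{Isothermic surfaces in $E^3$ as soliton surfaces}, Phys. Lett. A \textbf{205} (1995), 37--43.

\bibitem{DS} V.G. Drinfeld and V.V. Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem{GN} R.C. Gunning and R. Narasimhan, \emph{Immersion of open Riemann surfaces}, Math. Ann. \textbf{174} (1967), 103--108.

\bibitem{HMN} U. Hertrich-Jeromin, E. Musso and L. Nicolodi, \emph{M\"obius geometry of surfaces of constant mean curvature $1$ in hyperbolic space}, arXiv:math/9810157.

\end{thebibliography}

\end{document}
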